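# Dynamic Isomorphism for Graphs of Bounded Treewidth and Bounded Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isomorphism of graphs of bounded treewidth, and of graphs of bounded genus, can be decided in logarithmic space. We show that when the graphs change edge by edge, the answer can be updated in *constant* parallel time.

- For every $k$, isomorphism of graphs of treewidth at most $k$ is in DynFO, and so is isomorphism of graphs of Euler genus at most $k$.
- The same holds for clique-sums of graphs that have bounded genus after the deletion of boundedly many vertices. Previously the result was known for forests and for planar graphs.
- An explicit isomorphism is maintained. The output is correct whenever the first graph belongs to the class. The second graph and all earlier graphs may be arbitrary.

## 1. Introduction

For several graph classes the isomorphism problem has been moved from P to successively smaller parallel and space classes. For bounded treewidth, Grohe and Verbitsky [GV06] proved a TC¹ bound. Das, Torán and Wagner [DTW10] improved it to LogCFL and asked for a further improvement, and Elberfeld and Schweitzer [ES16] reached L. Logspace algorithms are also known for planar graphs [DLN+09] and for bounded genus [EK14]. These bounds are optimal, because isomorphism of trees is already hard for L.

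This lower bound concerns computation from scratch. If the graphs are modified one edge at a time and auxiliary data may be stored, one can hope for updates by constant-depth circuits. This is the class DynFO of Patnaik and Immerman [PI97]. It is not known to contain L, so the algorithms above do not give such updates.

Etessami [Ete98] placed isomorphism of forests in DynFO. Datta, Khan, Tschirbs, Vortmeier and Zeume [DKT+26] recently did the same for planar graphs. Monadic second-order queries on bounded treewidth graphs are in DynFO [DMS+19], but isomorphism is not such a query. To our knowledge, the cases of treewidth three and of the torus were both open.

We treat treewidth and genus together. Let $\mathcal C_k$ be the class of graphs with a tree decomposition in which every torso has Euler genus at most $k$ after the deletion of at most $k$ vertices.

**Theorem 1.** *For every $k$ there is a DynFO program with the following behaviour. It receives edge insertions and deletions in two $n$-vertex graphs $G_1,G_2$. Whenever the current $G_1$ belongs to $\mathcal C_k$, it reports correctly whether $G_1\cong G_2$, and if so it provides an isomorphism.*

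The class $\mathcal C_k$ contains all graphs of treewidth at most $k$ and all graphs of Euler genus at most $k$. Every class excluding a single-crossing minor, such as $K_5$ or $K_{3,3}$, lies in some $\mathcal C_k$ [RS93]. So does every class excluding a shallow-vortex minor [TW24]. We do not reach all proper minor-closed classes.

The program stores no decomposition and no embedding. It stores the isomorphism relation between all connected pieces of the graphs that have a boundary of bounded size. To compare two pieces after a change, it marks boundedly many vertices and labels the others by the solution of a linear system. Section 3 shows that the marks can be chosen so that the uniquely labelled vertices cut the piece into unchanged pieces with small boundaries. These can be looked up in the old table.

Several ingredients have predecessors. Counting isomorphic siblings goes back to the algorithms for trees [Lin92, Ete98]. Balanced separators are the usual way of keeping boundaries small, as in [GV06]. The labels are a variant of Tutte's spring embedding [Tut63], and their analysis follows the sign-pattern argument of van der Holst [vdH95]. The set $R$ in Section 3.2 comes from the standard greedy construction for tangles [RS91].

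## 2. Preliminaries

Graphs are simple and undirected. For a vertex set $C$, $N(C)$ is the set of vertices outside $C$ with a neighbour in $C$. A set is *connected* if it is nonempty and induces a connected subgraph. We identify components with their vertex sets, and the empty set counts as a clique. For connected $C$, the graph $H/C$ arises by contracting $C$ to one vertex.

The *torso* of a bag in a tree decomposition is the subgraph induced by the bag, with its intersection with each adjacent bag completed to a clique. The class $\mathcal C_k$ is closed under subgraphs. For every tree decomposition of $H$ and every $X\subseteq V(H)$, some bag $\beta$ leaves at most $|X|/2$ vertices of $X$ in each component of $H-\beta$.

The Euler genus $\mathrm{eg}(H)$ does not increase under taking minors. We use two consequences of Euler's formula for graphs with $\mathrm{eg}(H)\le g$. Cliques have at most $g+5$ vertices. If $H$ is bipartite with $v\ge3$ vertices, it has at most $2(v-2+g)$ edges.

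A *DynFO program* stores relations of fixed arity over the vertex set. The graphs and these relations are initially empty. After each edge change, the new relations are defined by first-order formulas from the old ones and the changed edge. The formulas may use a built-in order, addition and multiplication. Equivalently, each update is computed by a uniform AC⁰ circuit. We use two known programs.

- **Connectivity** in undirected graphs can be maintained under edge changes [PI97].
- **The rank** over $\mathbb Q$ of an integer matrix, with dimensions and entries bounded by $O(n)$, can be maintained under changes of single entries [DKM+18].

One may run a copy of a program for each vertex tuple of a fixed length, and pass boundedly many changes to each copy in one step.

## 3. Rigid separators

The following definition describes where the labels of Section 4 can fail to be unique.

**Definition 2.** Let $Y\subseteq V(H)$. A connected set $P$ disjoint from $Y$ is *loose for $Y$* if one of the following holds.

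- **(L1)** $N(P)$ is a clique.
- **(L2)** There is a connected set $Q$, disjoint from $P\cup Y$, such that every vertex outside $P\cup Q$ has a neighbour in $P$ if and only if it has a neighbour in $Q$.

A *load* on $H$ is a multiset $\mathcal X$ of cliques. A vertex set is *heavy* if it meets more than half of the members of $\mathcal X$. Two disjoint sets with no edge between them cannot both be heavy.

**Definition 3.** A *rigid $d$-separator* for $(H,\mathcal X)$ is a pair $Y\subseteq K\subseteq V(H)$ such that

1. $|Y|\le d$, and no set that is loose for $Y$ meets $K$;
2. every component of $H-K$ has at most $d$ neighbours and is not heavy.

The graph $H$ is *$d$-separable* if it has a rigid $d$-separator for every load.

The set $K$ may be large. Only $Y$ and the neighbourhoods of the components are bounded.

### 3.1 Two reductions

For $\beta\subseteq V(H)$, let $H\langle\beta\rangle$ be $H[\beta]$ with $N(C)$ completed to a clique for every component $C$ of $H-\beta$.

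**Lemma 4.**

*(a) If $H-A$ is $d$-separable, then $H$ is $(d+|A|)$-separable.*

*(b) Let $\mathcal X$ be a load on $H$. Suppose that every component of $H-\beta$ has at most $d$ neighbours and is not heavy, and that $H\langle\beta\rangle$ is $d$-separable. Then $(H,\mathcal X)$ has a rigid $d$-separator.*

*Proof.* (a) Delete $A$ from all cliques of the load, and take a rigid $d$-separator $(Y,K)$ in $H-A$. A set that is loose for $Y\cup A$ in $H$ is loose for $Y$ in $H-A$. Hence $(Y\cup A,K\cup A)$ has the required properties.

(b) A clique of $\mathcal X$ not contained in $\beta$ meets exactly one component $C$ of $H-\beta$. Replace it by $N(C)$. This gives a load on $H^*=H\langle\beta\rangle$. Let $(Y,K)$ be a rigid $d$-separator for it. We show that the same pair works in $H$.

A component of $H-K$ that avoids $\beta$ is a component of $H-\beta$, so it satisfies condition 2. Any other component $C'$ meets $\beta$ in a component of $H^*-K$, which has the same neighbours as $C'$. If a clique of $\mathcal X$ meets $C'$, its replacement meets $C'\cap\beta$. So $C'$ satisfies condition 2 as well.

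For condition 1, let $P$ be loose for $Y$ in $H$ and meet $\beta$. It suffices to show that $P^*=P\cap\beta$ is loose for $Y$ in $H^*$. This set is connected in $H^*$.

Let $z$ be a neighbour of $P^*$ in $H^*$. In $H$ there is a path from $P^*$ to $z$ whose interior is empty or lies in one component $C$ of $H-\beta$. Let $z'\in N(P)$ be its first vertex outside $P$. Then either $z'=z$, or $z'\in C$ and $z\in N(C)$.

Suppose (L1) holds. If $N(P)\subseteq\beta$, then $z=z'\in N(P)$. Otherwise the clique $N(P)$ lies in $C_0\cup N(C_0)$ for one component $C_0$ of $H-\beta$, and $z\in N(C_0)$. In both cases the neighbours of $P^*$ form a clique of $H^*$.

Suppose (L2) holds with the set $Q$, and let $z\notin Q$. The vertex $z'$ lies in $Q$ or has a neighbour in $Q$. Therefore $z$ has a neighbour in $Q\cap\beta$, or $z\in N(C_1)$ for a component $C_1$ of $H-\beta$ such that $Q$ meets $C_1\cup N(C_1)$. There are two possibilities.

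- $Q$ meets $\beta$. In the second alternative $Q$ then meets $N(C_1)$, because $Q$ is connected. So in either alternative $z$ is adjacent to $Q\cap\beta$ in $H^*$. By symmetry between $P$ and $Q$, the sets $P^*$ and $Q\cap\beta$ satisfy (L2).
- $Q$ lies in one component $C_0$ of $H-\beta$. Then always $z\in N(C_0)$, so $P^*$ satisfies (L1). ∎

### 3.2 Graphs of bounded genus

We need a folklore inequality.

**Lemma 5.** *If $C$ is connected, then $\mathrm{eg}(H)\ge \mathrm{eg}(H[C])+\mathrm{eg}(H/C)$.*

*Proof.* Embed $H$ in a surface of Euler genus $g=\mathrm{eg}(H)$. A thin regular neighbourhood of $H[C]$ is a connected surface with boundary, of Euler genus $\gamma\ge\mathrm{eg}(H[C])$. Let the components of its complement have Euler genera $\gamma_i$ and $b_i\ge1$ boundary circles. Adding Euler characteristics gives
$$g=\gamma+\sum_i(\gamma_i+2b_i-2).$$

In the $i$th component, collapse each boundary circle to a point, and merge these points using $b_i-1$ handles. Then take the connected sum of the resulting surfaces at the merged points. This embeds $H/C$ in a surface of Euler genus $g-\gamma$. ∎

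Put $d(-1)=0$ and $d(g)=d(g-1)+80g+6$.

**Proposition 6.** *Every graph $H$ with $\mathrm{eg}(H)\le g$ is $d(g)$-separable.*

*Proof.* We use induction on $g$, and for fixed $g$ on $|V(H)|$. Fix a load, and put $m=20g+1$ and $\theta=40g+6$.

**Case 1: for some $S$ with $|S|\le\theta$, no component of $H-S$ is heavy.** Take $Y=K=S$.

From now on, for every $S$ with $|S|\le\theta$ the graph $H-S$ has a unique heavy component $C(S)$. If $S\subseteq S'$, then $C(S')\subseteq C(S)$. For $\beta=C(S)\cup N(C(S))$, no component of $H-\beta$ is heavy, and all their neighbours lie in $S$.

**Case 2: $H-S$ is disconnected, where $S$ is a clique or $|S|\le2$.** Take $\beta$ as above. Then $H\langle\beta\rangle$ is a minor of $H$ with fewer vertices. Apply the induction hypothesis and Lemma 4(b).

**Case 3: $\mathrm{eg}(H[C(S)])<g$ for some $S$ with $|S|\le\theta$.** Take $\beta$ as above. Deleting at most $\theta$ vertices from $H\langle\beta\rangle$ leaves $H[C(S)]$. Apply the induction hypothesis and both parts of Lemma 4.

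**Case 4: none of the above.** Now $H$ has more than $\theta$ vertices, so it is not complete. It is 3-connected, and no clique separates it. By Lemma 5,
$$H/C(S)\text{ is planar whenever }|S|\le\theta. \tag{1}$$
We take $K=V(H)$ and construct a set $Y$ for which no set is loose.

*A set that is hard to cut off.* We construct sets $R_j$ of size $j$, for $0\le j\le m$, such that
$$C(S)\cap R_j=\emptyset\quad\text{implies}\quad |S|\ge j .$$
Start with $R_0=\emptyset$. Given $R_j$ with $j<m$, consider the sets $S$ with $|S|\le j$ and $C(S)\cap R_j=\emptyset$. The set $R_j$ is one of them. Choose $S$ so that $C=C(S)$ is minimal under inclusion, and add any vertex of $C$ to obtain $R_{j+1}$.

Suppose that $|S'|\le j$ and that $C'=C(S')$ avoids $R_{j+1}$. The heavy component of $H-N(C\cup C')$ lies in $C\cup C'$ and thus avoids $R_j$. Hence $|N(C\cup C')|\ge j$. The function $|N(\cdot)|$ is submodular, so $|N(C\cap C')|\le j$. The set $C\cap C'$ contains the heavy connected set $C(S\cup S')$. Therefore
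$$C(N(C\cap C'))\subseteq C\cap C'\subsetneq C,$$
contradicting the choice of $S$.

Let $R=R_m$. If $|S|\le6g$, the heavy component for $S\cup(R\cap C(S))$ avoids $R$, so this set has at least $m$ elements. Thus
$$|R\cap C(S)|\ge14g+1\quad\text{whenever } |S|\le 6g. \tag{2}$$

Let $Y$ consist of $R$, three chosen neighbours of each vertex of $R$, and two nonadjacent vertices. Then $|Y|\le4m+2\le d(g)$.

*No set satisfies (L1).* If $N(P)$ is a clique, then $V(H)=P\cup N(P)$, since no clique separates $H$. Hence $Y\subseteq N(P)$. But $Y$ is not a clique.

*No set satisfies (L2).* Suppose that $P,Q$ satisfy (L2). Put $B=N(P\cup Q)$ and $U=V(H)\setminus(P\cup Q\cup B)$. Every vertex of $B$ has neighbours in both $P$ and $Q$, and $Y\subseteq B\cup U$.

Let $B'\subseteq B$. Let $W_1,\dots,W_w$ be disjoint connected sets avoiding $P\cup Q\cup B'$, where $W_i$ has $d_i\ge3$ neighbours in $B'$. Contracting $P$, $Q$ and the $W_i$ gives a bipartite minor with $2+w+|B'|$ vertices and $2|B'|+\sum d_i$ edges. Euler's formula yields
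$$\sum_i(d_i-2)\le2g. \tag{3}$$

By 3-connectivity, each component of $H[U]$ has at least three neighbours, all in $B$. Apply (3) to these components. Since $d_i\le3(d_i-2)$, the set $S=N(U)$ has at most $6g$ vertices.

The components of $H[U]$ are components of $H-S$. If $C(S)$ were one of them, then $P$, $Q$, the contracted $C(S)$ and three of its neighbours would form a $K_{3,3}$ minor of $H/C(S)$. This contradicts (1). Hence $C(S)$ avoids $U$.

Every $z\in R\cap C(S)$ therefore lies in $B\setminus S$ and has no neighbour in $U$. Its three chosen neighbours belong to $Y$, so they lie in $B$.

On $R\cap C(S)$, join each vertex to those of its chosen neighbours that lie in this set. The resulting graph has an orientation of outdegree at most three, so it is 7-colourable. By (2), it has an independent set $R'$ of size at least $2g+1$. Now apply (3) to the singletons from $R'$, with $B'=B\setminus R'$. It gives $|R'|\le2g$, a contradiction. ∎

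**Theorem 7.** *Let $d=d(k)+k$, let $H\in\mathcal C_k$ and let $X\subseteq V(H)$. There are sets $Y_0\subseteq K\subseteq V(H)$ with $|Y_0|\le d$ such that no set loose for $Y_0$ meets $K$, and every component of $H-K$ has at most $d$ neighbours and contains at most $|X|/2$ vertices of $X$.*

*Proof.* Use the singletons from $X$ as the load. Take a decomposition witnessing $H\in\mathcal C_k$, and a bag $\beta$ for which no component of $H-\beta$ is heavy. The neighbours of each such component form a clique of the torso, so there are at most $2k+5\le d$ of them. The graph $H\langle\beta\rangle$ is a subgraph of the torso. It is $d$-separable by Proposition 6 and Lemma 4(a). Now apply Lemma 4(b). ∎

## 4. The dynamic algorithm

Fix $k$, take $d$ from Theorem 7, and put
$$c=2d+5,\qquad \ell=(c+5)(d+1)+d .$$
Let $G$ be the disjoint union of $G_1$ and $G_2$, with the vertices of $G_1$ first in the built-in order.

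### 4.1 Pieces and fingerprints

**Definition 8.** A *piece* is a pair $\Pi=(S,Z)$, where $S$ is a tuple of at most $c$ distinct vertices, $Z$ is a component of $G-S$ with $N(Z)=S$, and some edge has an end in $Z$. We call it a piece *at* $S$.

Its *graph* $H_\Pi$ has vertex set $S\cup Z$ and all edges with an end in $Z$. An isomorphism $(S,Z)\to(S',Z')$ is an isomorphism of these graphs that maps $S$ to $S'$ in order. A piece is *good* if its graph belongs to $\mathcal C_k$.

A piece is named by $S$ and the least vertex of $Z$. We maintain connectivity in $G-S$ for every tuple $S$ of length at most $c$. First-order formulas can then quantify over pieces and test membership in them.

Let $Y=(y_1,\dots,y_t)$ be a tuple of distinct vertices, called *marks*. Define the *fingerprints* $\varphi_Y(w)\in\mathbb Q^t$ by
$$\varphi_Y(y_i)=e_i,\qquad(\deg w+1)\,\varphi_Y(w)=\sum_{w'\sim w}\varphi_Y(w')\quad(w\notin Y), \tag{4}$$
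where $e_i$ is the $i$th unit vector. The system is strictly diagonally dominant, so it has a unique solution. All coordinates at an unmarked vertex are smaller than 1. In particular, no other vertex has the fingerprint of a mark.

**Lemma 9.** *The relation $\varphi_Y(x)=\varphi_{Y'}(x')$ can be maintained in DynFO, for all tuples $Y,Y'$ of equal length at most $\ell$ and all non-isolated vertices $x,x'$.*

*Proof.* Fix $Y,Y',x,x'$ and a coordinate $i$. Write down the $i$th coordinate of (4) for $Y$ and for $Y'$, in separate unknowns. Add the equation saying that the two values at $x$ and $x'$ agree. This system is solvable exactly when the $i$th coordinates are equal. Solvability is decided by comparing the ranks of its coefficient matrix and its augmented matrix.

An edge change alters boundedly many entries. To start from zero matrices, enter the equations of a vertex when it receives its first edge, and enter the additional equation at the first change. The missing equations concern isolated vertices and do not affect the answer. ∎

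**Lemma 10.** *Let $\Pi=(S,Z)$ be a piece and $S\subseteq Y\subseteq S\cup Z$. If distinct vertices $x,x'\in Z\setminus Y$ have the same fingerprint, then $x$ lies in a set that is loose for $Y$ in $H_\Pi$.*

*Proof.* Let $M$ be the symmetric matrix indexed by $Z\setminus Y$ with diagonal entries $\deg w+1$, entries $-1$ for edges, and zeros elsewhere. Let $b_i$ be the indicator vector of the neighbours of $y_i$ in $Z\setminus Y$. On $Z\setminus Y$, the $i$th coordinate of $\varphi_Y$ is $M^{-1}b_i$.

Put $p=M^{-1}(\mathbf 1_x-\mathbf 1_{x'})$, and extend $p$ by zero on $Y$. Symmetry of $M$ gives
$$b_i^{\mathsf T}p=\varphi_Y(x)_i-\varphi_Y(x')_i=0 .$$
Consequently, at *every* vertex $w$ of $H_\Pi$, including the marks,
$$(\deg w+1)\,p(w)-\sum_{w'\sim w}p(w')=\mathbf 1_x(w)-\mathbf 1_{x'}(w), \tag{5}$$
with degrees and neighbours taken in $H_\Pi$.

Summing (5) over all $w$ gives $\sum_w p(w)=0$. Since $p\ne0$, both $P=\{p>0\}$ and $Q=\{p<0\}$ are nonempty. At a maximum of $p$ on a component of $H_\Pi[P]$, the left side of (5) is positive, so that vertex is $x$. Thus $P$ is connected and contains $x$. Likewise $Q$ is connected and contains $x'$.

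At a vertex outside $P\cup Q$, equation (5) says that the values of its neighbours sum to zero. This gives (L2). ∎

### 4.2 The tables

The program stores three tables.

- $\mathrm{Iso}(\Pi,\Pi')$ says whether the two pieces are isomorphic.
- $\mathrm{Map}(\Pi,\Pi')$ is an isomorphism between them, if there is one.
- $\mathrm{Count}(\Pi,T,w)$ is the number of pieces $(T,C)\cong\Pi$ with $\min C\le w$.

**Invariant.** *Every entry whose first argument is a good piece is correct.*

Nothing is required of the other entries. Initially there are no pieces, so the invariant holds.

Suppose that the edge $ab$ has just been inserted or deleted. A piece $(T,C)$ with $a,b\notin C$ is *unchanged*. It is a piece of both the old and the new graph, and its graph is the same in both.

**Lemma 11.** *Let $\Gamma$ be an unchanged good piece, and let $W\supseteq\{a,b\}$ be a set of bounded size. The number of pieces $(T,C)\cong\Gamma$ with $C\cap W=\emptyset$ and $\min C\le w$ is first-order definable from the old data.*

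*Proof.* These pieces are the same in the old and the new graph. Start with the old $\mathrm{Count}(\Gamma,T,w)$, and subtract the contribution of the old pieces at $T$ that meet $W$. There are at most $|W|$ such pieces. Each can be tested with the old table $\mathrm{Iso}(\Gamma,\cdot)$. ∎

### 4.3 The isomorphism test for pieces

Let $\Pi=(S,Z)$ be a piece of the new graph. A *marking* of $\Pi$ is a tuple $Y$ of at most $\ell$ distinct vertices of $S\cup Z$ that begins with $S$, contains $\{a,b\}\cap Z$, and contains at least one vertex of $Z$.

Given a marking, let $D$ be the set of vertices whose fingerprint is unique in $S\cup Z$. Thus $Y\subseteq D$. A *cell* is a piece $(T,C)$ with $T\subseteq D$ and $C\subseteq Z\setminus Y$. Cells may overlap and may contain vertices of $D$. Every cell is unchanged, and the cells of a good piece are good.

The boundary $T$ of a cell meets $Z$, because $Z$ is connected and contains a mark. Conversely, let $T\subseteq D$ meet $Z$. A piece $(T,C)$ with $C\cap Y=\emptyset$ then has a vertex in $Z$ and avoids $S$, so $C\subseteq Z$. Hence the cells at $T$ are exactly the pieces at $T$ that avoid $Y\cup\{a,b\}$. Lemma 11 therefore counts them.

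Let $\Pi'=(S',Z')$ be a second piece with $|S'|=|S|$. Markings $Y,Y'$ of equal length *pass the test* if the following conditions hold.

- **(T1)** Equality of fingerprints defines a bijection $\pi:D\to D'$, and $\pi$ is an isomorphism $H_\Pi[D]\to H_{\Pi'}[D']$.
- **(T2)** Every vertex of $Z\setminus D$ lies in a cell of $\Pi$, and every vertex of $Z'\setminus D'$ lies in a cell of $\Pi'$.
- **(T3)** For every cell $\Gamma=(T,C)$ of $\Pi$, the number of cells of $\Pi$ at $T$ isomorphic to $\Gamma$ equals the number of cells of $\Pi'$ at $\pi(T)$ isomorphic to $\Gamma$.
- **(T4)** Every cell $(T',C')$ of $\Pi'$ is isomorphic to a cell of $\Pi$ at $\pi^{-1}(T')$.

These conditions are first-order in connectivity, fingerprint equality and the old tables. Every table lookup can use a cell of $\Pi$ as its first argument. So the test is evaluated correctly if $\Pi$ is good, whatever $\Pi'$ is.

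**Lemma 12.** *If $\Pi$ is good and some markings pass the test, then $\Pi\cong\Pi'$. An isomorphism is first-order definable from these markings and the stored data.*

*Proof.* By (T1), $\pi$ maps $Y$ to $Y'$ in order, and hence $S$ to $S'$. Call the components of $H_\Pi-D$ and of $H_{\Pi'}-D'$ *remainders*. For each $B\subseteq D$, we must match the remainders with neighbourhood $B$ to those with neighbourhood $\pi(B)$, by isomorphisms that agree with $\pi$ on $B$.

Consider an isomorphism $f$ between cells $(T,C)$ and $(\pi(T),C')$. The fingerprints on corresponding boundary vertices agree, and neither $C$ nor $C'$ contains a mark. Uniqueness of the solution of (4) on $C$, for given boundary values, shows that $f$ preserves fingerprints. By (T1), $f$ agrees with $\pi$ on $C\cap D$ and maps $C\setminus D$ onto $C'\setminus D'$. Thus it maps remainders to remainders, in agreement with $\pi$.

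*Suppose $|B|\le c$.* List $B$ in increasing order as a tuple $T$. The remainders with neighbourhood $B$ are the cells $(T,C)$ with $C\cap D=\emptyset$. Any other cell at $T$ isomorphic to one of them has the same fingerprints, so it is a remainder too.

By (T3), (T4) and the preceding paragraph, each isomorphism type occurs equally often among the remainders at $T$ and at $\pi(T)$. Match the $j$th remainder of each type to the $j$th one on the other side, ordering them by least vertex. Lemma 11 provides these positions, and the old table Map provides the isomorphisms.

*Suppose $|B|>c$,* and let $A$ be a remainder with neighbourhood $B$. By (T2), it lies in a cell $(T,C)$. Some vertex $v\in B$ is not in $T$, and so it belongs to $C$. Every remainder with neighbourhood $B$ is adjacent to $v$ and therefore lies in $C$. In particular, all these remainders lie in exactly the same cells.

Choose the first such cell in the built-in order, and the first isomorphic cell $(\pi(T),C')$ of $\Pi'$. The latter exists by (T3). Since $\pi(v)\in C'$, it contains all remainders with neighbourhood $\pi(B)$. The stored isomorphism between the two cells gives the required matching.

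Conversely, suppose $\Pi'$ has a remainder with neighbourhood $\pi(B)$. Then (T2) and (T4) show that $\Pi$ has one with neighbourhood $B$. So no remainder of $\Pi'$ is left unmatched.

Together with $\pi$, these maps form an isomorphism. To evaluate it at $x\notin D$, check whether $x$ lies in a cell $(T,C)$ with $C\cap D=\emptyset$. If it does, use the first rule. Otherwise use the second rule with the first cell containing $x$. This is a first-order definition. ∎

**Lemma 13.** *If $\Pi$ is good and $\Pi\cong\Pi'$, then some markings pass the test.*

*Proof.* Let $f:\Pi\to\Pi'$ be an isomorphism. Let $X$ consist of $S$, the sets $\{a,b\}\cap Z$ and $f^{-1}(\{a,b\}\cap Z')$, and one arbitrary vertex of $Z$. Then $|X|\le c+5$.

Apply Theorem 7 to $H_\Pi$ and $X$, obtaining $Y_0\subseteq K$. Let $Y$ list, starting with $S$, the set
$$X\ \cup\ Y_0\ \cup\ \bigcup\{N(C): C\text{ is a component of }H_\Pi-K\text{ that meets }X\}.$$
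It has at most $\ell$ vertices. Both $Y$ and $Y'=f(Y)$ are markings. The map $f$ preserves fingerprints and cells, so (T1), (T3) and (T4) hold. It also suffices to check (T2) for $\Pi$.

A set that is loose for $Y$ is loose for $Y_0$. Lemma 10 therefore gives $K\subseteq D$. Let $x\in Z\setminus D$, and let $C$ be its component in $H_\Pi-K$. Since $Y\setminus X\subseteq K$, we have $C\cap Y=C\cap X$.

If $C$ avoids $X$, then $C\subseteq Z\setminus Y$, and it has at most $d$ neighbours, all in $D$. So $C$ gives a cell containing $x$.

If $C$ meets $X$, then $N(C)\subseteq Y$. The component of $H_\Pi[C\setminus Y]$ containing $x$ has all its neighbours in $N(C)\cup(C\cap X)\subseteq D$. Their number is at most
$$d+\frac{c+5}{2}=c .$$
This component gives a cell containing $x$. ∎

### 4.4 The update

**Algorithm 1: update after a change of the edge $ab$.**

1. Update connectivity in all graphs $G-S$, and update fingerprint equality. Keep the old relations until the end of the update.
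2. For all pieces $\Pi,\Pi'$, set $\mathrm{Iso}(\Pi,\Pi')$ to true if some pair of markings passes the test. In that case, define $\mathrm{Map}(\Pi,\Pi')$ by Lemma 12 from the first such pair.
3. For all $\Pi,T,w$, compute $\mathrm{Count}(\Pi,T,w)$ as the sum of two terms.
   - At most two pieces at $T$ meet $\{a,b\}$. Count their contribution with the new table Iso.
   - If the new table finds an unchanged piece $\Gamma\cong\Pi$ at $T$, count the unchanged pieces by Lemma 11, applied to the first such $\Gamma$ and $W=\{a,b\}$. Otherwise this term is zero.

*Proof of Theorem 1.* Markings have bounded length, so every step of Algorithm 1 is first-order definable.

Let $\Pi$ be good. By Lemmas 12 and 13, Step 2 computes its entries correctly. The piece $\Gamma$ in Step 3 is isomorphic to $\Pi$ and hence good, so Step 3 is correct too. The invariant is therefore preserved. This argument makes no assumption on the old graph as a whole.

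Now suppose that $G_1\in\mathcal C_k$. Its components with at least one edge are good pieces at the empty tuple. The table Count gives the number of copies of each of them in $G_1$ and in $G_2$, by taking $w$ to be the last vertex of $G_1$ or of $G$. The two graphs have the same number of vertices. So they are isomorphic exactly when these numbers agree and every component of $G_2$ with an edge is isomorphic to a component of $G_1$.

In that case, match the components of each type in order, using Count, and apply Map. Match the isolated vertices in order as well. For this it suffices to maintain, for each $w$, the number of non-isolated vertices up to $w$, which changes by at most two in a step. ∎

**Corollary 14.** *Isomorphism is in DynFO on every class of bounded treewidth, every class of bounded Euler genus, and every class excluding a single-crossing minor or a shallow-vortex minor.*

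**Conclusions and open problems.** On the classes $\mathcal C_k$, isomorphism can be maintained in constant parallel time. The only property of these classes used by the algorithm, besides closure under subgraphs, is Theorem 7.

The main remaining question is whether the result holds for every proper minor-closed class. A vortex can contain arbitrarily many pairs of twins of large degree. Boundedly many marks cannot distinguish them all, so pieces with unbounded boundaries seem to be needed. We also leave open whether a canonical labelling can be maintained in DynFO. Finally, our updates use polynomially many processors, and we obtain no sublinear bound on the sequential update time.

## References

- [DKM+18] S. Datta, R. Kulkarni, A. Mukherjee, T. Schwentick, T. Zeume. Reachability is in DynFO. *J. ACM* 65, 2018.
- [DKT+26] S. Datta, A. Khan, F. Tschirbs, N. Vortmeier, T. Zeume. Dynamic planar graph isomorphism is in DynFO. arXiv:2604.22365, 2026.
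- [DLN+09] S. Datta, N. Limaye, P. Nimbhorkar, T. Thierauf, F. Wagner. Planar graph isomorphism is in log-space. CCC 2009.
- [DMS+19] S. Datta, A. Mukherjee, T. Schwentick, N. Vortmeier, T. Zeume. A strategy for dynamic programs: start over and muddle through. *Log. Methods Comput. Sci.* 15, 2019.
- [DTW10] B. Das, J. Torán, F. Wagner. Restricted space algorithms for isomorphism on bounded treewidth graphs. STACS 2010.
- [EK14] M. Elberfeld, K. Kawarabayashi. Embedding and canonizing graphs of bounded genus in logspace. STOC 2014.
- [ES16] M. Elberfeld, P. Schweitzer. Canonizing graphs of bounded tree width in logspace. STACS 2016.
- [Ete98] K. Etessami. Dynamic tree isomorphism via first-order updates to a relational database. PODS 1998.
- [GV06] M. Grohe, O. Verbitsky. Testing graph isomorphism in parallel by playing a game. ICALP 2006.
- [Lin92] S. Lindell. A logspace algorithm for tree canonization. STOC 1992.
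- [PI97] S. Patnaik, N. Immerman. Dyn-FO: a parallel, dynamic complexity class. *J. Comput. Syst. Sci.* 55, 1997.
- [RS91] N. Robertson, P. Seymour. Graph minors X: obstructions to tree-decomposition. *J. Combin. Theory B* 52, 1991.
- [RS93] N. Robertson, P. Seymour. Excluding a graph with one crossing. In *Graph Structure Theory*, AMS, 1993.
- [Tut63] W. T. Tutte. How to draw a graph. *Proc. London Math. Soc.* 13, 1963.
- [TW24] D. M. Thilikos, S. Wiederrecht. Killing a vortex. *J. ACM* 71, 2024.
- [vdH95] H. van der Holst. A short proof of the planarity characterization of Colin de Verdière. *J. Combin. Theory B* 65, 1995.
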